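# Upper bounds for systems of rapid P-points

Claude

*Autonomous unpublished manuscript*

**Abstract.** If add(𝒩) = 𝔠, then every commuting directed system of at most 𝔠 rapid P-points has a rapid P-point strictly above it in the Rudin–Keisler order. This extends a theorem of Raghavan and Verner from chains to directed systems, and from CH to add(𝒩) = 𝔠. No other cardinal of Cichoń's diagram can replace add(𝒩). In particular, their question whether 𝔟 = 𝔠 or 𝔡 = 𝔠 suffices has a negative answer. Commutativity cannot be omitted, even for chains under CH.

## 1. Introduction

Blass [2] proved from Martin's Axiom (MA) that every RK-increasing ω-sequence of P-points has a P-point upper bound. Starosolski [10] weakened the hypothesis to 𝔟 = 𝔠. Kuzeljević and Raghavan [7] constructed a chain of rapid P-points of length 𝔠⁺ under CH, by a method that adapts to MA.

The strongest closure theorem for uncountable chains that I know of is due to Raghavan and Verner [9]: under CH, every increasing sequence of rapid P-points of length less than 𝔠⁺, with commuting witnessing maps, is bounded by a rapid P-point. They remark without proof that MA would suffice. At the end of their Section 3 they ask for the optimal hypothesis for chains of length 𝔠, and in particular whether 𝔟 = 𝔠 or 𝔡 = 𝔠 is enough.

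A **commuting system** consists of a nonempty directed set $J$, ultrafilters $U_i$ for $i\in J$, and maps $\pi_{ji}$ for $i\le j$, such that $\pi_{ji}(U_j)=U_i$ and $\pi_{ji}\circ\pi_{kj}=\pi_{ki}$ on a set in $U_k$ whenever $i\le j\le k$. The cardinals add(𝒩) and cov(𝒩) are the additivity and covering numbers of the Lebesgue null ideal. Recall that MA implies add(𝒩) = 𝔠.

**Theorem 1.** Assume add(𝒩) = 𝔠. For every commuting system of rapid P-points with $|J|\le\mathfrak c$, there are a rapid P-point $V$ and maps $g_i$ such that $g_i(V)=U_i$ and $\pi_{ji}\circ g_j=g_i$ on a set in $V$. Moreover, $U_i<_{RK}V$ for all $i$.

By iteration, under add(𝒩) = 𝔠 every commuting chain of rapid P-points of length less than 𝔠⁺ can be continued by a strictly increasing chain of length 𝔠⁺. The bound on $|J|$ is optimal, since an ultrafilter has at most 𝔠 predecessors.

**Theorem 2.** Let $\kappa\in\{\omega,\omega_1,\omega_2\}$. It is consistent with $\mathfrak p=\operatorname{cov}(\mathcal N)=\mathfrak c=\aleph_2$ that some strictly increasing commuting chain of rapid P-points of length $\kappa$ has no rapid P-point upper bound.

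In these models every cardinal characteristic in Cichoń's diagram other than add(𝒩) equals 𝔠. So add(𝒩) is the only entry $x$ of the diagram for which $x=\mathfrak c$ implies the conclusion of Theorem 1. The case $\kappa=\omega_2$ answers the question about 𝔟 and 𝔡.

The main theorem of [9] is stated without commutativity. Its proof assumes "without loss of generality" that the maps commute, and the concluding section of [9] restates the result with that hypothesis. The reduction is valid for ω-sequences. It is not valid in general, and the hypothesis must be included in the statement.

**Theorem 3.** Assume CH. There is a strictly RK-increasing $\omega_1$-sequence of rapid P-points with no P-point upper bound.

This also strengthens the second theorem of [9], which obtains an unbounded $\omega_1$-chain of P-points, without rapidity, from ◇.

## 2. Preliminaries

Ultrafilters on countable sets are nonprincipal, and "$W$-a.e." means "on a set in $W$". A **gauge** is a nondecreasing unbounded function $\omega\to\omega$. For $X\subseteq\omega\times Y$, the $n$-th **column** is $X(n)=\{y:(n,y)\in X\}$.

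We use two standard facts freely. Nonprincipal images of rapid P-points are rapid P-points. Also, $f(W)\equiv_{RK}W$ if and only if $f$ is one-to-one on a set in $W$.

In (F1) and (F2), $d$ and $e$ are functions into ω that are constant on no set in $W$.

**(F1)** If $W$ is a P-point, there is a gauge $h$ with $h\circ d\le e$, $W$-a.e.

Indeed, let $e$ be finite-to-one on $X\in W$ and put $h(n)=\min\{e(x):x\in X,\ d(x)\ge n\}$.

**(F2)** If $W$ is a rapid P-point and $h$ is a gauge, some $X\in W$ satisfies $|X\cap d^{-1}(n)|\le h(n)$ for all $n$.

This is the usual partition form of rapidity, applied to a set on which $d$ is finite-to-one.

**(F3)** Let $W$ be an ultrafilter on $\omega\times\omega$ with rapid first projection. If for every gauge $h$ some $X\in W$ has $|X(n)|\le h(n)$ for all large $n$, then $W$ is rapid.

Indeed, by restricting to a thin set of columns we obtain, for every gauge $h$, a set in $W$ with at most $h(n)$ points in columns $0,\dots,n$. Enumerate one such set column by column. The others then witness rapidity.

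An ultrafilter $D$ on ω is a Q-point if and only if, for every gauge $h$, it contains a set $I$ such that $n<h(n')$ whenever $n<n'$ are in $I$. Q-points are rapid.

**(F4)** If $W$ is a P-point and $d(W)=d'(W)$ is a Q-point, then $d=d'$, $W$-a.e.

Otherwise, say $d<d'$ a.e. Then $d<h\circ d'$ a.e. for every gauge $h$, contrary to (F1).

## 3. Proof of Theorem 1

Assume add(𝒩) = 𝔠. Then $\mathfrak b=\operatorname{cov}(\mathcal N)=\mathfrak c$. We also have Bartoszyński's localization theorem (see [1]): given a gauge $h$ and fewer than add(𝒩) functions from ω into a countable set, there are sets $\varphi(n)$ of size at most $h(n)$ such that each given function $f$ satisfies $f(n)\in\varphi(n)$ for all large $n$.

Following Blass [2], we work with elementary extensions of ω equipped with all relations and functions. Finite objects are coded by numbers. A standard set or function and its extension are denoted by the same symbol.

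Let $M$ be the direct limit of the ultrapowers by the $U_i$. This is where commutativity is used. For $a\in M$, put $\operatorname{tp}(a)=\{X\subseteq\omega:M\models a\in X\}$. There are $a_i\in M$ with $\operatorname{tp}(a_i)=U_i$ and $\pi_{ji}(a_j)=a_i$, and every element of $M$ has the form $f(a_i)$. Thus $|M|\le\mathfrak c$, and the type of every nonstandard element is a rapid P-point. Fix a nonstandard $d\in M$.

**Lemma 3.1.** Let $A\subseteq M$ have size less than 𝔠.

1. If all members of $A$ are nonstandard, some gauge $h$ satisfies $h(d)\le a$ for all $a\in A$.
2. For every gauge $h$ there is a standard sequence $S$ of finite sets with $|S(n)|\le h(n)$ for all $n$ and $A\subseteq S(d)$.

*Proof.* For (1), apply (F1) to each $\operatorname{tp}(d,a)$. Since 𝔟 = 𝔠, one gauge is eventually below each of the resulting gauges.

For (2), let $h_1=\lfloor\sqrt h\rfloor$. Applying (F2) to $\operatorname{tp}(d,a)$ gives $S_a$ with $|S_a(n)|\le h_1(n)$ and $a\in S_a(d)$. Localize the functions $S_a$ by sets $\varphi(n)$ of size at most $h_1(n)$. Let $S(n)$ be the union of those members of $\varphi(n)$ that have size at most $h_1(n)$. ∎

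Let $Z=\{(n,j):j\le n\}$ and $p(n,j)=n$. An **approximation** is a pair $(\mathcal F,\mathcal G)$ of sets of size less than 𝔠 such that:

- $\mathcal F$ is a family of subsets of $Z$, contains $Z$, and is closed under finite intersections;
- $\mathcal G$ is a set of pairs $(g,a)$ with $g:Z\to\omega$ and $a\in M$, and $(p,d)\in\mathcal G$;
- every **cell** is infinite as an external set. A cell is a set of the form
$$\{z\in M: z\in X\text{ and }g(z)=a\text{ for all }(g,a)\in\mathcal G'\},$$
where $X\in\mathcal F$ and $\mathcal G'\subseteq\mathcal G$ is finite and contains $(p,d)$.

There are fewer than 𝔠 cells, and they are closed under finite intersections. Each cell is finite in the sense of $M$ and has nonstandard size. The pair $(\{Z\},\{(p,d)\})$ is an approximation. Any set that meets every cell in an infinite set can be added to $\mathcal F$. We use four kinds of extension.

**Deciding a set.** For $Y\subseteq Z$, either $Y$ or $Z\setminus Y$ can be added. Otherwise the intersection of two cells would be finite.

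**The P-point step.** Let $f:Z\to\omega$. If some set $\{f\le k\}$ can be added, add it. Otherwise every set $\{f>k\}$ meets every cell infinitely. By overspill, for each cell $C$ there is a nonstandard $e_C$ with
$$|\{z\in C:f(z)>e_C\}|\ge e_C.$$
Choose a gauge $h$ with $h(d)\le e_C$ for all $C$. We can add $\{z:f(z)>h(p(z))\}$, and $f$ is finite-to-one on this set.

**The rapidity step.** Let $h$ be a gauge. Choose a countably infinite subset of each cell and apply Lemma 3.1(2) to their union. We can then add $\{z:z\in S(p(z))\}$, whose $n$-th column has at most $h(n)$ points.

**Coding an element.** Given $a\in M$, we find $g$ such that $(g,a)$ can be added to $\mathcal G$.

Choose $r:Z\to\omega$ at random, with independent values and $\Pr(r(z)=i)=2^{-i-1}$. Consider a cell $C$ defined by "$z\in X$ and $\bar g(z)=\bar a$". For a standard tuple $t$, let $C_t=\{z\in X:\bar g(z)=t\}$, a finite set. Let $k(t)$ be the largest $k$ with $4^k\le|C_t|$, or $0$ if $C_t$ is empty. Then $k_C=k(\bar a)$ is nonstandard.

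By (F2), some $Y\in\operatorname{tp}(\bar a)$ contains, for each $k$, at most $k$ tuples with $k(t)=k$. For such a tuple,
$$\Pr\big(r[C_t]\not\supseteq[0,k)\big)\le k(1-2^{-k})^{4^k}\le k\exp(-2^k).$$
These probabilities have a finite sum over $t\in Y$. By Borel–Cantelli, almost surely $r[C_t]\supseteq[0,k(t))$ for all but finitely many $t\in Y$. Since $\bar a$ is a nonstandard member of $Y$, this implies $r[C]\supseteq[0,k_C)$ in $M$. As cov(𝒩) = 𝔠, we may fix one $r$ that works for all cells.

By Lemma 3.1, choose a gauge $h$ with $h(d)^2\le k_C$ for all $C$, and a sequence $S$ with $|S(n)|\le h(n)$ and $a\in S(d)$. Say $a$ is the $i$-th element of $S(d)$, where $i<h(d)$. For $z\in Z$ with $p(z)=n$, let $g(z)$ be the element of $S(n)$ with index $r(z)\bmod h(n)$, or $0$ if there is none.

On each cell, $r$ takes all the values $i+jh(d)$ for standard $j$. Hence $g$ takes the value $a$ infinitely often on each cell, as required.

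**Conclusion.** Carry out all instances of the four steps in a recursion of length 𝔠, taking unions at limits. At stage $\xi$ the approximation has size at most $|\xi|+\aleph_0$. The sets added generate a P-point $V$ on $Z$.

Suppose the pairs in $(\bar g,\bar a)$ were added and $A\in\operatorname{tp}(\bar a)$. The complement of $\bar g^{-1}[A]$ misses a cell, so $\bar g^{-1}[A]\in V$. Hence $\bar g(V)=\operatorname{tp}(\bar a)$. In particular $p(V)$ is rapid, so $V$ is rapid by (F3).

Let $g_i$ be the code of $a_i$. Then $g_i(V)=U_i$ and $\pi_{ji}\circ g_j=g_i$, $V$-a.e. Since cells are infinite, $g_i$ is one-to-one on no set in $V$. Therefore $U_i<_{RK}V$. ∎

## 4. Proof of Theorem 2

We build the chain along a finite support iteration. Any P-point upper bound reflects to an intermediate model, and we prevent the reflected ultrafilter from extending to a rapid upper bound. Reflection arguments of this kind appear, for countable support iterations, in [8] and [4]. Averaging names against a finitely additive measure goes back to Kamburelis [6].

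### 4.1. Wide types

Consider variables $d$ and $y_\xi$ for $\xi<\lambda$, where $|\lambda|\le\mathfrak c$. A **formula** on a finite $u\subseteq\lambda$ is a set $A\subseteq\omega\times\omega^u$, read as a condition on $d$ and $(y_\xi)_{\xi\in u}$. We identify it with its inverse images for larger $u$, so the formulas form a Boolean algebra.

For $k\ge1$, a subset of $\omega^u$ is **$k$-wide** if it contains all branches of some $k$-branching tree of height $|u|$, with coordinates read in increasing order. Dummy coordinates do not affect this property. By induction on $|u|$, if a union of two sets is $2k$-wide, then one of them is $k$-wide.

Let $D$ be an ultrafilter on ω. A formula $A$ is **$D$-wide** if, for every $k$, the column $A(n)$ is $k$-wide for $D$-a.e. $n$. The remaining formulas form a proper ideal. Thus any family whose finite intersections are $D$-wide extends to an ultrafilter of $D$-wide formulas. We call such an ultrafilter a **wide type over $D$**. Its restriction to the variable $d$ is $D$.

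### 4.2. Sampling a type

Let τ be a wide type over $D$. A **stem** of length $l$ on $u$ is a sequence
$$s=((n_i,T_i))_{i<l},\qquad n_0<\dots<n_{l-1},\qquad T_i\in(\omega^u)^{i+1}.$$
Write $s|\Lambda$ for its restriction to the coordinates in $u\cap\Lambda$.

A condition of $\mathbb Q(\tau)$ consists of a finite $u$, a stem $s$ on $u$, and a decreasing sequence $(A_m)_{m<\omega}$ of formulas on $u$ that belong to τ. A primed condition extends it if:

- $u'\supseteq u$, and $s'|u$ end-extends $s$;
- $A'_m\subseteq A_m$ for all $m$;
- $T'_i|u\in A_{n'_{i-1}+1}(n'_i)^{i+1}$ for $l\le i<l'$, where $n'_{-1}=-1$.

Finitely many conditions with the same sequence $(n_i)_{i<l}$ have a common extension if their stems agree on common coordinates. Since $\omega^\lambda$ is separable, $\mathbb Q(\tau)$ is σ-centered.

The generic filter gives a set $I=\{n_i:i<\omega\}$ and functions $g_\xi(n_i,e)=T_i(e)(\xi)$ for $e\le i$. Extend these functions by zero elsewhere. Put
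$$\varepsilon(n)=|I\cap n|,\qquad G_u=\{(n_i,(g_\xi(n_i,e))_{\xi\in u}):e\le i<\omega\}.$$
Then $|G_u(n)|\le\varepsilon(n)+1$. Genericity gives the following.

**(G1)** $G_u\subseteq^*A$ for every $A\in\tau$ on $u$. In particular, $I$ is almost contained in every member of $D$.

**(G2)** If $h:\omega\to\omega$ is in the ground model and $\lim_Dh=\infty$, then $h(n_i)>n_{i-1}$ for all large $i$. Hence $\varepsilon(n)\le h(n)$ for all large $n\in I$.

A nonempty finite $R\subseteq\omega^u$ is **$k$-steep** if the following holds for each $\eta\in u$. If the projection of $R$ to $u\cap\eta$ has $N$ elements, then each of them has at least $kN^k$ extensions in the projection to $u\cap(\eta+1)$. Given $u$ and $k$, there is $L$ such that every $L$-wide subset of $\omega^u$ contains a $k$-steep set of size at most $L$.

Let $Y(u,k)$ be the set of $n_i\in I$ such that $G_u(n_i)$ is $k$-steep and each of its elements is listed by at least $k$ indices $e\le i$. Projections of $k$-steep sets are $k$-steep, so $Y(u,k)$ decreases as $u$ and $k$ increase.

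**Lemma 4.1.** To each stem $s$ one can assign an ultrafilter $\Phi_s$ on the Boolean completion of $\mathbb Q(\tau)$, containing all conditions with stem $s$, with the following property. For every Boolean value $b$ there is a countable $\Lambda_b\subseteq\lambda$ such that
$$b\in\Phi_s\iff b\in\Phi_{s|\Lambda}$$
for all stems $s$ and all $\Lambda\supseteq\Lambda_b$.

*Proof.* Fix $n_0<\dots<n_{l-1}$. The conditions of length $l$ with these $n_i$ and with all $T_i$ zero form a centered set. Extend it to an ultrafilter Φ.

Regard ω as a group under binary addition without carry. The finitely supported elements $t$ of $\prod_{i<l}(\omega^\lambda)^{i+1}$ act on the conditions of length at least $l$: add $t$ to $T_0,\dots,T_{l-1}$ on the coordinates where these are defined. These maps are order automorphisms of a dense set, so they act on the completion.

For a stem $s$ with the given $n_i$, let $t_s$ be $(T_i)_{i<l}$ extended by zeros. Put $\Phi_s=t_s\Phi$.

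By the ccc, for each $l$ the value $b$ is a join of countably many conditions of length at least $l$. Let $\Lambda_b$ contain the coordinates of all these conditions, for all $l$. Every $t$ that vanishes on $\Lambda_b$ fixes $b$. Apply this to $t_s-t_{s|\Lambda}$. ∎

### 4.3. The iteration

Start with GCH, and let $\lambda_\alpha=\min(\alpha,\kappa)$. We define a finite support iteration of length $\omega_2$, with intermediate models $\mathbf V_\alpha$. In $\mathbf V_\alpha$ we choose an ultrafilter $D_\alpha$ and a wide type $\tau_\alpha$ over $D_\alpha$, in the variables $d$ and $y_\xi$ for $\xi<\lambda_\alpha$. Both increase with α. The ultrafilter $D_0$ is arbitrary.

At stage α we force with $\mathbb Q(\tau_\alpha)*\dot{\mathbb R}_\alpha$, where $\mathbb R_\alpha$ is either random forcing or Mathias forcing for a filter. CH holds at all intermediate stages. The usual bookkeeping for the $\mathbb R_\alpha$ gives $\mathfrak p=\operatorname{cov}(\mathcal N)=\mathfrak c=\aleph_2$ at the end. A superscript α marks the objects added by $\mathbb Q(\tau_\alpha)$.

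The ultrafilters $D_\alpha$ are chosen in Section 4.4, in such a way that $D_{\alpha+1}$ contains every $Y^\alpha(u,k)$. Given them, the types are chosen as follows.

At a limit α, extend the union of the earlier types to a wide type over $D_\alpha$.

At stage $\alpha+1$, add a new last variable $z$ and consider these formulas:

**(a)** $d\in I^\alpha$, $z\le\varepsilon^\alpha(d)$, and $y_\xi=g^\alpha_\xi(d,z)$ for each $\xi<\lambda_\alpha$.

**(b)** $y_\eta\notin S(d)$, whenever $\eta<\lambda_\alpha$, $S\in\mathbf V_{\alpha+1}$, and there are a finite $u\subseteq\eta$ and $k\ge1$ with $|S(n)|\le k|G^\alpha_u(n)|^k$ for all $n$.

Their finite conjunctions are $D_{\alpha+1}$-wide. To see this, suppose a conjunction includes $r$ formulas of kind (b), with constants at most $k_0$. Let $v$ contain all indices involved, including the sets $u$. Take $n\in Y^\alpha(v,k)$ with $k>rk_0$. At coordinate η, each node of $G_v^\alpha(n)$ has at least $kN^k$ extensions, where $N=|G^\alpha_{v\cap\eta}(n)|$. The formulas (b) remove at most $rk_0N^{k_0}$ of them. Each remaining branch has at least $k$ values of $z$ satisfying (a). So the $n$-th column of the conjunction is $(k-rk_0)$-wide.

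Extend (a) and (b) to a wide type over $D_{\alpha+1}$. Rename $z$ as $y_\alpha$ if $\alpha<\kappa$, and discard $z$ otherwise. This is $\tau_{\alpha+1}$. It contains each $G^\alpha_u$, so it extends $\tau_\alpha$ by (G1).

### 4.4. Choosing the ultrafilters $D_\alpha$

Let $\gamma<\omega_2$ have cofinality $\omega_1$. A **γ-target** is a P-point $W$ of $\mathbf V_\gamma$, on a set $K\subseteq\omega\times\omega$ with finite columns, with this property: for each $\xi<\lambda_\gamma$, some map in $\mathbf V_\gamma$ that preserves first coordinates sends $W$ to the restriction of $\tau_\gamma$ to $(d,y_\xi)$. We regard γ as part of the target.

For $w:K\to[0,\infty)$ and $B\subseteq K$, write $w_n(B)=\sum_{x\in B(n)}w(n,x)$. Call $w$ a **$W$-weight** if, for some $j$,
$$w_n(K)\le(\varepsilon^\gamma(n)+2)^j\quad\text{for all }n.$$
In a later model, an ultrafilter $D$ **kills** $W$ if for every $W$-weight $w$ of that model there is $B\in W$ with $\lim_Dw_n(B)=0$. We maintain the following.

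**$(K_\alpha)$** In $\mathbf V_\alpha$, the ultrafilter $D_\alpha$ kills every γ-target with $\gamma<\alpha$.

By the ccc, every countable subset of $W$ in a later model is covered by one in $\mathbf V_\gamma$. It therefore has a pseudointersection in $W$.

Call a forcing **measured** if its completion carries a strictly positive finitely additive probability measure. Random forcing and σ-centered forcings are measured. So are finite support iterations of measured forcings [6]. (At successors, integrate the name for the next measure. At limits, extend the union of the measures from the dense direct limit to its completion.)

**Lemma 4.2.** If $D$ kills a family of targets, then after any measured forcing, $D$ extends to an ultrafilter that kills them.

*Proof.* Let μ be the measure. Let $\dot w$ be a name forced to be a $W$-weight with a fixed exponent $j$. Every $W$-weight in the extension has such a name. The function $\bar w(n,x)=\int\dot w(n,x)\,d\mu$ is a $W$-weight. Choose $B_{\dot w}\in W$ with $\lim_D\bar w_n(B_{\dot w})=0$. By Markov's inequality, for each $k\ge1$,
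$$\lim_D\mu\big([\![\dot w_n(B_{\dot w})\ge1/k]\!]\big)=0.$$

Fix a condition $p$, a set $Y\in D$, a number $k$, and finitely many such names. For some $n\in Y$, the corresponding Boolean values have total measure less than $\mu(p)$. So an extension of $p$ is incompatible with all of them.

It follows that in the extension, $D$ together with all the sets $\{n:w_n(B_{\dot w})<1/k\}$ has the finite intersection property. Extend this family to an ultrafilter. ∎

If $\operatorname{cf}\alpha=\omega_1$, no new reals appear at stage α, and $D_\alpha=\bigcup_{\beta<\alpha}D_\beta$ satisfies $(K_\alpha)$.

Suppose α is the supremum of an increasing sequence $(\alpha_k)_{k<\omega}$. By Lemma 4.2, in $\mathbf V_\alpha$ there are ultrafilters $H_k\supseteq D_{\alpha_k}$ that kill the γ-targets for $\gamma<\alpha_k$. Let $D_\alpha$ be the limit of the $H_k$ along a nonprincipal ultrafilter. It extends all earlier $D_\beta$. Given a $W$-weight $w$, take witnesses $B_k\in W$ for all large $k$, and a pseudointersection $B\in W$. Then $\lim_{H_k}w_n(B)=0$ for all large $k$, so $\lim_{D_\alpha}w_n(B)=0$.

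The successor step follows from the next lemma, followed by Lemma 4.2 for $\mathbb R_\alpha$.

**Lemma 4.3.** Assume $(K_\alpha)$. After forcing with $\mathbb Q(\tau_\alpha)$, some ultrafilter extends $D_\alpha$, contains every $Y^\alpha(u,k)$, and kills every γ-target with $\gamma\le\alpha$.

*Proof.* Work in $\mathbf V_\alpha$. Let $W$ be a γ-target on $K$, and let $\dot w$ be forced to be a $W$-weight with exponent $j$. For a stem $s$ with last entry $(n,T)$ and for $x\in K(n)$, put
$$w^s(x)=\inf\{q\text{ rational}:[\![\dot w(n,x)<q]\!]\in\Phi_s\}.$$
This is the limit of $\dot w(n,x)$ along $\Phi_s$, and such limits commute with finite sums. We view $w^s$ as a measure on $K(n)$. By Lemma 4.1, there is a countable $\Lambda_{\dot w}\subseteq\lambda_\alpha$, containing $0$, with $w^s=w^{s|\Lambda_{\dot w}}$ for all $s$.

**Claim.** For each stem $s$ of length $l$ on a nonempty $u$, there are $A_s\in\tau_\alpha$ on $u$ and $B_s\in W$ such that
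$$\lim_{n\to D_\alpha}\ \sum_{T\in A_s(n)^{l+1}}w^{s^\frown(n,T)}(B_s(n))=0.\tag{1}$$
Terms with $n\le n_{l-1}$ are read as zero.

*Case $\gamma<\alpha$.* Let $A_s$ be the conjunction of $G^\gamma_{u\cap\lambda_\gamma}$ and the formulas $y_\xi\le\varepsilon^\xi(d)$ for $\xi\in u\setminus\lambda_\gamma$. Each such ξ is at least γ, so $I^\xi\subseteq^*I^\gamma$ and $\varepsilon^\xi-\varepsilon^\gamma$ is bounded above. Thus $|A_s(n)|$ is bounded by a fixed power of $\varepsilon^\gamma(n)+2$. The sum of the measures in (1) is therefore a $W$-weight in $\mathbf V_\alpha$, and $(K_\alpha)$ supplies $B_s$.

*Case $\gamma=\alpha$.* A condition with stem $s^\frown(n,T)$ forces $\varepsilon^\alpha(n)=l$. So each $w^{s^\frown(n,T)}$ has mass at most $C=(l+2)^j$.

Since $\lambda_\alpha$ is a limit ordinal, we can choose $\eta<\lambda_\alpha$ above $u$. Let $f$ be the map for η in the definition of a target. Since $\operatorname{cf}\alpha=\omega_1$, there is $\beta<\alpha$ such that $\eta<\lambda_\beta$ and $\mathbf V_\beta$ contains $f$ and the function $(n,T)\mapsto w^{s^\frown(n,T)}$.

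Put $A_s=G^\beta_u$ and $m(n)=|A_s(n)|$. By wideness, $\lim_{D_{\beta+1}}m=\infty$. Let $\nu_n$ be the image under $f$ of the measure $\sum_{T\in A_s(n)^{l+1}}w^{s^\frown(n,T)}$. It is a measure on ω of mass at most $Cm(n)^{l+1}$. Hence
$$S(n)=\{y:m(n)\nu_n(y)>1\}$$
has at most $Cm(n)^{l+2}$ elements. Since $S\in\mathbf V_{\beta+1}$, clause (b) puts the formula $y_\eta\notin S(d)$ in $\tau_{\beta+1}$.

Thus $E=G^{\beta+1}_{\{\eta\}}\setminus S$ belongs to $\tau_\alpha$. By (G2) at stage $\beta+1$, we have $|E(n)|\le\sqrt{m(n)}+1$ for $D_\alpha$-a.e. $n$. Therefore
$$\nu_n(E(n))\le\frac{\sqrt{m(n)}+1}{m(n)}\longrightarrow0\quad\text{along }D_\alpha.$$
Take $B_s=f^{-1}[E]$. This proves the claim.

There are only countably many stems on nonempty finite subsets of $\Lambda_{\dot w}$. Choose $B_{\dot w}\in W$ almost contained in $B_s$ for all of them. It remains to show that, in the extension, $D_\alpha$, the sets $Y^\alpha(u,k)$, and the sets $\{n:w_n(B_{\dot w})<1/k\}$ together have the finite intersection property.

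Fix a condition $p$, a set $Y\in D_\alpha$, a finite $u_0\subseteq\lambda_\alpha$, a number $k$, and finitely many names $\dot w$. Extend $p$ so that its coordinate set $u$ includes $u_0$, and contains $0$ if $\alpha>0$. Take $L$ for $u$ and $k$ as in Section 4.2. Extend $p$ again, keeping $u$, so that its stem $s$ has length $l\ge kL$.

Let $A\in\tau_\alpha$ be the conjunction of the side formula $A_{n_{l-1}+1}$ of $p$ and the formulas $A_{s|\Lambda_{\dot w}}$ that the claim gives for our names. Choose $n\in Y$ above $n_{l-1}$ such that $A(n)$ is $L$-wide and, for each of our names:

- $B_{\dot w}(n)\subseteq B_{s|\Lambda_{\dot w}}(n)$;
- the sum in (1) for the stem $s|\Lambda_{\dot w}$ is less than $1/k$.

Let $T\in A(n)^{l+1}$ list a $k$-steep set, with each element repeated at least $k$ times. Appending $(n,T)$ to the stem gives a condition $q\le p$ that forces $n\in Y^\alpha(u_0,k)$.

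For each of our names, the choice of $\Lambda_{\dot w}$ gives $w^{s^\frown(n,T)}(B_{\dot w}(n))<1/k$. So $q$ and all the values $[\![\dot w_n(B_{\dot w})<1/k]\!]$ lie in $\Phi_{s^\frown(n,T)}$. They have a common extension, which forces $n$ into the required intersection. ∎

### 4.5. The final model

Let $\tau=\bigcup_\alpha\tau_\alpha$ and $D=\bigcup_\alpha D_\alpha$. For $\xi<\kappa$, let $U_\xi$ be the restriction of τ to $(d,y_\xi)$. It is generated by the almost decreasing sequence $(G^\alpha_{\{\xi\}})_{\xi<\alpha<\omega_2}$, so it is a P-point. By (G2), $D$ is a Q-point. By (G2) and (F3), $U_\xi$ is rapid.

For $\xi<\eta<\kappa$, put $\pi_{\eta\xi}(n,z)=(n,g^\eta_\xi(n,z))$. All the equations $\pi_{\eta\xi}(d,y_\eta)=(d,y_\xi)$ belong to τ, so we have a commuting chain. If $\pi_{\eta\xi}$ were one-to-one on some $A\in U_\eta$, the conjunction of this equation with $(d,y_\eta)\in A$ would have no 2-wide column. So the chain is strictly increasing.

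Suppose a rapid P-point $V$ lies above every $U_\xi$. Some map sending $V$ to $D$ is finite-to-one on a set in $V$. So we may assume that $V$ lives on a set $K\subseteq\omega\times\omega$ with finite columns and has first projection $D$. By (F4), we may choose maps $f_\xi$ with $f_\xi(V)=U_\xi$ that preserve first coordinates.

The standard closing-off argument, using the ccc and CH at intermediate stages, gives γ of cofinality $\omega_1$ such that:

- $K$ and each $f_\xi$ for $\xi<\lambda_\gamma$ belong to $\mathbf V_\gamma$;
- $W=V\cap\mathbf V_\gamma$ belongs to $\mathbf V_\gamma$ and is a P-point there.

Thus $W$ is a γ-target. By (F2), some $X\in V$ has $|X(n)|\le\varepsilon^\gamma(n)$ for all $n$. The indicator function of $X$ is a $W$-weight. By $(K_\alpha)$ for large α, there is $B\in W$ with $X(n)\cap B(n)=\emptyset$ for $D$-a.e. $n$. This contradicts $X\cap B\in V$. ∎

## 5. Proof of Theorem 3

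We arrange that an upper bound would assign a natural number to each $\alpha<\omega_1$, and that two equal numbers would contradict the P-point property. The ultrafilters are built from a Ramsey class of finite structures; see [3] for earlier constructions of P-points of this kind.

### 5.1. Trees and structures

For $\alpha<\omega_1$, let $T_\alpha$ be the set of finite strictly decreasing sequences of ordinals that begin with α. Order it lexicographically, with initial segments first. Let $\ell(t)$ be the last entry of $t$, and let $t\wedge u$ be the longest common initial segment of $t$ and $u$. The **relative position** $\rho(t,u)$ is the pair obtained by deleting the first $|t\wedge u|-1$ entries from both $t$ and $u$.

Fix injections $e_\gamma:\gamma+1\to\omega$ for $\gamma<\omega_1$, and a pairing function on ω. Put
$$\chi(t,u)=\big\langle\,|t|-|t\wedge u|,\ e_{\ell(t\wedge u)}(\ell(u))\,\big\rangle\in\omega.$$
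This depends only on $\rho(t,u)$. Moreover,
$$\chi(t,u)=\chi(t,v)\ \Longrightarrow\ \ell(u)=\ell(v).\tag{2}$$
Indeed, the first coordinates give $t\wedge u=t\wedge v$, and then injectivity applies.

A **signature** is a pair $\sigma=(s,m)$ with $s\subseteq\omega_1$ finite and $m<\omega$. Signatures are ordered coordinatewise. We consider finite sets equipped with:

- a sort $\ell(b)\in s$ for each point $b$, and a linear order;
- a function χ from ordered pairs to ω;
- a binary relation $P_\rho$ for each relative position ρ with entries in $s$;
- ternary relations $R_i$ for $i<m$;
- for each $\beta\in s$, a map $\pi_\beta$ from the points of sort greater than β to the points of sort β.

For $\alpha\in s$, let $T^\sigma_\alpha$ consist of the members of $T_\alpha$ with all entries in $s$. It carries the sorts, order and χ defined above. The relation $P_\rho$ holds of exactly the pairs in position ρ, each $R_i$ is empty, and $\pi_\beta(t)=t^\frown\beta$.

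A **σ-structure** is a finite set $B$ so equipped such that, for every point $b$ of any sort α, there is an embedding $T^\sigma_\alpha\to B$ sending $\langle\alpha\rangle$ to $b$. This embedding is determined by the maps $\pi_\beta$. We write it as $t\mapsto b\cdot t$ and call its range the **tree of $b$**.

The **reduct** to a smaller signature discards the other sorts and symbols. Reducts and substructures of structures are structures. So are disjoint unions, ordered consecutively, with $\chi=0$ and no $P$- or $R$-relations across the parts.

Call a triple $(x,y,z)$ **bad** if $\chi(x,y)=\chi(x,z)$ and $\ell(y)\ne\ell(z)$. By (2), no bad triple lies in the tree of a single point.

**Lemma 5.1.** If $\sigma\le\sigma'$, every σ-structure $B$ is a substructure of the reduct of a σ′-structure.

*Proof.* Let $s\subseteq s'$ be the sets of sorts. The points of the new structure are the pairs $(y,w)$, where $y\in B$ and $w$ is a strictly decreasing sequence from $s'\cap\ell(y)$ that is empty or begins outside $s$. Identify $(y,\emptyset)$ with $y$ and call such points old. For nonempty $w$, the sort of $(y,w)$ is the last entry of $w$.

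Keep $\pi_\beta$ on old points for $\beta\in s$. In all other cases put $\pi_\beta(y,w)=(y,w^\frown\beta)$. Split each $v\in T^{\sigma'}_\alpha$ as $t^\frown w$, with $t\in T^\sigma_\alpha$ as long as possible. For old $b$ of sort α we get $b\cdot v=(b\cdot t,w)$, and this map is injective. It suffices to make these maps embeddings, because the tree of a new point is a cone in the tree of an old one.

Transfer χ and the $P_\rho$ along these maps. To see that there is no conflict, suppose $(y,w)$ and $(y',w')$ lie together in two such trees. Then $y$ and $y'$ lie in both old trees. They have the same relative position in both, because $B$ records that position. Together with $w$ and $w'$, it determines the relative position of the given pair.

Keep all old values and relations. On the remaining pairs set $\chi=0$. Add no other instances of any $P_\rho$ or $R_i$.

It remains to define the order. For $v=t^\frown w$ as above, let $\hat v$ be the last element of $T^\sigma_\alpha$ that is at most $v$. Cones are intervals, so $\hat v$ extends $t$. Hence $b\cdot\hat v$ depends only on $(y,w)=b\cdot v$; call it $a(y,w)$. Order the points lexicographically by the key
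$$(a(y,w),\ \ell(y),\ w),$$
breaking ties arbitrarily. This extends the old order, since $a(y,\emptyset)=y$.

Suppose $v=t^\frown w<v'=t'^\frown w'$. Then $\hat v\le\hat v'$, and we need only consider the case of equality. In that case $t$ and $t'$ are both initial segments of $\hat v$. If $t'$ properly extended $t$, then $\hat v\le v<v'$ would put $v$ in the cone of $t'$, contrary to the choice of $t$. So either $t$ properly extends $t'$, giving $\ell(t)<\ell(t')$, or $t=t'$ and $w<w'$. Thus the keys increase strictly along each tree. ∎

We use the theorem of Nešetřil–Rödl and Abramson–Harrington [5, Theorem 2.7]. For finite linearly ordered structures $A$ and $B$ in a finite relational language, there is a finite linearly ordered structure $X$ with this property: for every 2-colouring of the embeddings $A\to X$, there is an embedding $j:B\to X$ such that all compositions of $j$ with embeddings $A\to B$ have the same colour. The next proof uses a standard device for passing from relations to unary functions.

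**Lemma 5.2.** For every σ-structure $B$ and sort α, there is a σ-structure $C$ such that every 2-colouring of its points of sort α is constant on the points of sort α in some copy of $B$.

*Proof.* Regard $B$ and the finitely many trees $T^\sigma_\beta$ as ordered relational structures: forget the maps $\pi_\beta$, and use a binary relation for each value of χ that occurs. Take $X$ as above for $T^\sigma_\alpha$ and $B$.

The points of $C$ of sort β are the relational embeddings $\varphi:T^\sigma_\beta\to X$. Put $(\pi_\gamma\varphi)(t)=\varphi(\langle\beta\rangle^\frown t)$. Call $\varphi(\langle\beta\rangle)$ the root of φ. Pull back the relations and the order along the root map, breaking ties in the order arbitrarily. Let $\chi(\varphi,\psi)$ be the least value whose relation holds of the two roots, or $0$ if there is none.

The root of $\varphi\cdot t$ is $\varphi(t)$, so $C$ is a σ-structure. A relational embedding $j:B\to X$ induces the embedding $B\to C$ given by
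$$b\mapsto\big(t\mapsto j(b\cdot t)\big).$$
The conclusion follows from the choice of $X$. ∎

### 5.2. Conditions

Let $0<\delta<\omega_1$. An infinite sequence of structures with sorts below δ is **δ-rich** if every structure with sorts below δ embeds into a reduct of all but finitely many terms. Such sequences exist: there are only countably many isomorphism types to consider, and we can use Lemma 5.1 and disjoint unions.

A **condition** $p$ consists of an ordinal $\delta_p$, an infinite $I_p\subseteq\omega$, and a $\delta_p$-rich sequence $(B^p_n)_{n\in I_p}$ of structures whose points are natural numbers. Write $B|\delta$ for the reduct of $B$ to its sorts below δ, keeping all the $R_i$. Put $q\le p$ if $\delta_q\ge\delta_p$ and, for all large $n\in I_q$,
$$n\in I_p\quad\text{and}\quad B^q_n|\delta_p\text{ is a substructure of a reduct of }B^p_n.\tag{3}$$
This relation is transitive. For $\alpha<\delta_p$, let
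$$X^p_\alpha=\{(n,b):n\in I_p,\ b\in B^p_n,\ \ell(b)=\alpha\}.$$
Its projection is a cofinite subset of $I_p$. If $q\le p$, then $X^q_\alpha\subseteq^*X^p_\alpha$.

**Lemma 5.3.** Let $p_0\ge p_1\ge\cdots$, let $\sup_j\delta_{p_j}\le\delta<\omega_1$, and let $(C_k)$ be δ-rich. There is a common extension $q$ with $\delta_q=\delta$, $I_q=\{n_0<n_1<\cdots\}$ and $B^q_{n_k}\cong C_k$. Each $n_k$ can be chosen as large as desired, given the earlier choices.

*Proof.* Choose $n_k\in I_{p_k}$ so large that $C_k|\delta_{p_k}$ embeds into a reduct of $B^{p_k}_{n_k}$, and (3) holds at $n_k$ for each relation $p_k\le p_j$ with $j\le k$. Rename the points of $C_k$ to make this embedding an inclusion. The result is $B^q_{n_k}$. ∎

Each condition $p$ has extensions of the following two kinds.

**(D1)** Given $\alpha<\delta_p$ and $Y\subseteq\omega\times\omega$, there is $q\le p$ such that $X^q_\alpha$ is contained in $Y$ or disjoint from $Y$.

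Take a $\delta_p$-rich sequence $(C_k)$ whose signatures include α. Let $C'_k$ be given by Lemma 5.2, and embed it into a reduct of $B^p_{n_k}$, with $n_k$ increasing. Colour a point $b$ of sort α according to whether $(n_k,b)\in Y$, and choose a homogeneous copy of $C_k$. Keep infinitely many indices $k$ with the same colour.

**(D2)** Given a gauge $h$ and $r\in2^\omega$, there is $q\le p$ such that for every $n\in I_q$, writing $(s,m)$ for the signature of $B^q_n$:

- $h(n)$ exceeds $m$, $|B^q_n|$, all values of χ on $B^q_n$, and all earlier members of $I_q$;
- for each bad triple of $B^q_n$, there is $i<m$ such that the truth value of $R_i$ on that triple differs from $r(i)$.

Take a $\delta_p$-rich sequence and add the next relation symbol $R_i$ to each term. Give it truth value $1-r(i)$ on bad triples and $0$ on all others. No tree contains a bad triple, so the new terms are structures. The sequence is still rich. Now apply Lemma 5.3 with sufficiently large $n_k$.

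### 5.3. The chain

By CH and Lemma 5.3, there is a decreasing sequence $(p_\xi)_{\xi<\omega_1}$ with $\delta_{p_\xi}>\xi$ that meets every instance of (D1) and (D2) cofinally often. Write $B^\xi_n$ for $B_n^{p_\xi}$.

The almost decreasing sets $X^{p_\xi}_\alpha$ for $\xi\ge\alpha$, together with the cofinite sets, generate a P-point $U_\alpha$. All the $U_\alpha$ have the same first projection $D$, generated by the sets $I_{p_\xi}$. By (D2), $D$ is a Q-point. By (D2) and (F3), each $U_\alpha$ is rapid.

For $\beta<\alpha$, consider the map $(n,b)\mapsto(n,\pi_\beta(b))$, computed in $B^\alpha_n$ wherever this is defined. For every $\xi\ge\alpha$, it sends all but finitely many points of $X^{p_\xi}_\alpha$ into $X^{p_\xi}_\beta$. Hence $U_\beta\le_{RK}U_\alpha$.

Suppose $W$ is a P-point and the maps $x\mapsto(d_\alpha(x),a_\alpha(x))$ send $W$ to $U_\alpha$ for all $\alpha<\omega_1$. By (F4), we may assume that all $d_\alpha$ equal one function $d$. For $\xi\ge\alpha$ and $W$-a.e. $x$, the point $a_\alpha(x)$ has sort α in $B^\xi_{d(x)}$.

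Consider the function
$$x\mapsto\chi(a_0(x),a_\alpha(x)),$$
computed in $B^\xi_{d(x)}$. By (3), it is independent of $\xi\ge\alpha$ modulo $W$. By (D2), it is below $h\circ d$ modulo $W$ for every gauge $h$. By (F1), it is therefore constant on a set in $W$.

Two distinct ordinals α and β give the same constant. So for each $\xi\ge\alpha,\beta$, the triple
$$\theta(x)=(a_0(x),a_\alpha(x),a_\beta(x))$$
is bad in $B^\xi_{d(x)}$ for $W$-a.e. $x$.

Fix such a ξ. Let $r(i)$ be the $W$-a.e. truth value of $R_i(\theta(x))$ in $B^\xi_{d(x)}$. This is defined because each $R_i$ belongs to all but finitely many of the signatures. Let $e(x)$ be the least $i$ such that $R_i$ is absent from the signature of $B^\xi_{d(x)}$ or its truth value on $\theta(x)$ differs from $r(i)$. For every $k$ we have $e>k$, $W$-a.e. By (F1), there is a gauge $h$ with $h\circ d\le e$, $W$-a.e.

Choose $\zeta>\xi$ such that $p_\zeta$ satisfies (D2) for $h$ and $r$. For $W$-a.e. $x$, the triple $\theta(x)$ is bad in $B^\zeta_{d(x)}$. So for some $i<h(d(x))$, the truth value of $R_i(\theta(x))$ there differs from $r(i)$. By (3), the same holds in $B^\xi_{d(x)}$. Thus $e(x)<h(d(x))$, a contradiction.

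The sequence $(U_\alpha)$ therefore has no P-point upper bound. In particular, it is not eventually constant up to RK-equivalence. A strictly increasing cofinal subsequence proves Theorem 3. ∎
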